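# Ratchet transport and arithmetic ridges in parameter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large currents in dissipative ratchet maps are usually attributed to isoperiodic stable structures in parameter space, while the chaotic domain around them is regarded as a cloudy background. This work derives the current in that domain for strong kicks $K$ and shows that it is organized by the arithmetic of the dissipation parameter $\gamma$. Ridges of width $1/K$ and height $K^{1/2}$ lie along rational values of $\gamma$ selected by the harmonics of the force. Their profile is obtained explicitly, for the deterministic map up to times $K^{1/2-\delta}$ and, with weak noise, for all long times. With noise they are the first members of a dense family, in which algebraic values of degree $d$ carry currents of order $K^{1-d/2}$. At fixed temperature and almost every fixed $\gamma$, the current instead decays faster than any power of $K$. All results are proved, for any trigonometric force with nondegenerate critical points.

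---

A ratchet turns unbiased forces into directed motion once the relevant symmetries are broken. The effect is used to model Brownian and molecular motors [1,2] and has been proposed for kicked cold atoms with friction [3]. In each setting one wants to know which parameters give a large current, and in which direction it flows.

For the dissipative kicked ratchet, Wang *et al.* [4] traced plateaus of the current to stable orbits. Celestino, Manchein, Albuquerque and Beims [5] then charted the plane of kick strength $K$ and dissipation $\gamma$. Away from the conservative limit, they found the large currents on *isoperiodic stable structures* (ISSs), aligned in a chaotic background of small currents of both signs. This picture was extended to other parameters [6], to finite temperature [7] and to quantum ratchets [8]. The universality of shrimp-shaped ISSs has also been explained by bifurcation theory [9]. The current of a stable orbit follows from its winding number. In the background, to our knowledge, the current has been known only from simulations, and it has been considered inefficient [6,7].

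This Letter turns the connection between parameters and current of Ref. [5] into an asymptotic formula with a proved error bound. The formula reveals a second universal family of transport structures, which we call *arithmetic ridges*. They are carried by chaotic motion, their current grows without bound, and they survive noise that erases the transport of the ISSs. We use the Fourier paths of Rechester, Rosenbluth and White [10], which Jensen and Oberman applied to dissipative maps [11]. Without noise we combine a Lasota–Yorke estimate [12] with the removal of critical strips, as in finite-time studies of the standard map [13]. Taming that map by small noise goes back, in rigorous form, to Ref. [14]. What is new is the identification of the paths with integer polynomials in $\gamma$, and the resulting laws for the current.

We consider the map
$$
p_{n+1}=\gamma p_n+Kf(x_n)+\sigma\xi_n,\qquad x_{n+1}=x_n+p_{n+1}, \tag{1}
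$$
where $0\le\gamma\le\gamma_*<1$, $0\le\sigma\le1$, and the $\xi_n$ are independent standard Gaussian variables. The temperature of Ref. [7] is given by $\sigma^2=2(1-\gamma)T$. The force $f=\sum_{0<|m|\le M}\hat f_me^{imx}$ is any real trigonometric polynomial whose critical points are nondegenerate. The case studied in Ref. [5] is $\sigma=0$ with
$$
f_*(x)=\sin x+\tfrac12\cos 2x .
$$
The initial ensemble is independent of the noise and has $\langle|p_0|\rangle=O(K)$. The current is $J_n=\langle p_n\rangle$, always taken at times $n\ge(\ln K)^2$. We treat two regimes.

(a) The noise is arbitrary and may vanish, and $n\le K^{1/2-\delta}$ with fixed $0<\delta<1/2$. The position $x_0$ is independent of $p_0$ and has a compactly supported density of total variation at most 1, for example the uniform density on $(-2\pi,2\pi)$.

(b) The noise satisfies $\sigma\ge K^{-\alpha}$ with fixed $0<\alpha<1$. There is no further condition on the ensemble and no upper limit on $n$.

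All estimates are for $K\to\infty$ and are uniform in $n$. They therefore hold for time averages over the allowed $n$, and in regime (b) for the long-time current. Constants $C$ do not depend on $K$ or $n$, and $O(K^{-\infty})$ means smaller than every power of $K$.

The results are expressed through the generalized Bessel functions
$$
b_l(z)=\frac1{2\pi}\int_0^{2\pi}e^{izf(x)-ilx}\,dx .
$$
For an integer polynomial $Q=m_0X^d+\dots+m_d$, put $m_j=0$ for $j>d$, $k_0=m_0$ and $k_{j+1}=\gamma k_j+m_{j+1}$. Then $k_d=Q(\gamma)$. The *amplitude* of $Q$ is the convergent product
$$
\mathcal A[Q]=\prod_{j\ge0}e^{-\sigma^2k_j^2/2}\,b_{m_{j+1}-m_j}(Kk_j). \tag{2}
$$
Three behaviors occur in parameter space.

**(i) Principal ridges.** *Let $l_m$ be an integer nearest to $-\gamma m$. In both regimes, uniformly in $\gamma$ and $\sigma$,*
$$
J_n=\frac K{1-\gamma}\sum_m\hat f_m\,\mathcal A[mX+l_m]+O(K^{1/2-\eta}). \tag{3}
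$$
*Here $\eta$ is any number below $\delta/2$ in regime (a), and below $(1-\alpha)/2$ in regime (b). The $m$th term is at most $CK^{1/2}(1+K|\gamma m+l_m|)^{-1/2}$ in modulus.*

**(ii) Algebraic ridges.** *Let $\gamma_0\in[0,\gamma_*]$ be algebraic, with minimal polynomial $P=a_0X^d+\dots+a_d$ having coprime integer coefficients. Put $\bar d=\max(1,d-1)$. In regime (b) with $\alpha d\bar d<1$, for $\gamma=\gamma_0+s/K$ with bounded $s$,*
$$
J_n=\frac K{1-\gamma}\sum_{r\ne0}\hat f_{ra_0}\,\mathcal A[rP]+O(K^{1-d/2-\eta}) \tag{4}
$$
*for every $\eta<(1-\alpha d\bar d)/2$. Call $\gamma_0$ resonant if $\hat f_{ra_0}\neq0$ for some integer $r$. If $\gamma_0$ is not resonant, then $J_n=O(K^{-\infty})$.*

**(iii) Silent background.** *Fix $\sigma>0$ and $\gamma>0$. Suppose that for each $N$ there are $c>0$ and $w\geq1$ such that*
$$
|Q(\gamma)|\ge cH^{-w} \tag{5}
$$
*for every integer polynomial $Q$ with $Q(\gamma)\neq0$, degree at most $N$ and coefficients bounded by $H$. Then $J_n=O(K^{-\infty})$.*

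Condition (5) holds for almost every $\gamma$ and for every algebraic $\gamma$ [15]. In particular, at fixed temperature the current vanishes to all orders on the central line $s=0$ of each ridge with $\gamma_0>0$. We show below that at neighboring values of $s$ the order $K^{1-d/2}$ is attained, for generic forces and for $f_*$. First we derive the three statements in turn.

The basic estimate is that, for some $c_0>0$ and every interval $I$ of length at most $2\pi$,
$$
\Big|\int_Ie^{izf(x)-ilx}\,dx\Big|\le C|z|^{-1/2}\qquad\text{if }|l|\le c_0|z|. \tag{6}
$$
Indeed, the circle splits into finitely many arcs on which either $|f''|$ is bounded below, or $f'$ is monotone with $|f'|\ge2c_0$. Van der Corput's lemma [16] applies on each arc. For bounded $l$ it follows that the integral is at most $C(1+|z|)^{-1/2}$ for all $z$. This gives the last sentence of (i).

Put $x_{-1}=x_0-p_0$ and define, for integer $m$ and real $k$,
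$$
\chi_n(m,k)=\langle e^{imx_{n-1}+ikp_n}\rangle .
$$
Inserting (1) and expanding $e^{iKkf}$ in its Fourier series gives the exact recursion
$$
\chi_n(m,k)=\sum_{m'}W\,\chi_{n-1}(m',k'),\qquad k'=\gamma k+m',\qquad W=e^{-\sigma^2k^2/2}\,b_{m'-m}(Kk). \tag{7}
$$
We have $|W|\le1$, and $|\chi_n(m,k)|\le e^{-\sigma^2k^2/2}$ for $n\ge1$. Iterating (7) from $m_0=k_0=m$ produces paths $(m_j,k_j)$ with
$$
k_j=Q_j(\gamma),\qquad Q_j=m_0X^j+\dots+m_j .
$$
Equation (1) also gives $\langle|p_n|\rangle\le CK$ and
$$
J_{n+1}=\gamma J_n+K\sum_m\hat f_m\,\chi_n(m,m). \tag{8}
$$
We iterate (8) from time $\lceil n/2\rceil$, which leaves a transient $O(K\gamma_*^{n/2})=O(K^{-\infty})$. It thus suffices to evaluate $\chi(m,m)$ at times between $n/2$ and $n$. Every time used below exceeds $(\ln K)^2/4$.

The key step is that a single term dominates (7). *For bounded $m$ and $k$, let $m'$ be an integer nearest to $-\gamma k$, so that $|k'|\le1/2$. Then*
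$$
\chi_n(m,k)=W\chi_{n-1}(m',k')+
\begin{cases}O(K^{-1/2}\varepsilon),&|k|\ge1,\\ O(\varepsilon),&|k|<1.\end{cases} \tag{9}
$$
*Here $\varepsilon=K^{-\delta/2}$ in regime (a), and $\varepsilon=K^{-(1-\beta)/2}$ in regime (b), for any fixed $\beta\in(\alpha,1)$.*

To prove (9) in regime (a), put $\Lambda=K^{\delta/2}$ and condition on $p_0$ and on the noise. Discard an orbit at the first time $j$ at which $|f'(x_j)|\le\Lambda/K$. We claim that the orbits not discarded before time $j$ form finitely many *branches*. A branch consists of an interval $I$ of the real line, a density $\rho$ of $x_j$ that vanishes outside $I$, and a smooth function $h$ with
$$
x_{j-1}=h(x_j),\qquad |h'|\le1,\qquad \operatorname{Var}_I h'\le1 .
$$
At time 0 there is one branch, with $h(x)=x-p_0$. On any branch the next position is
$$
F(x)=(1+\gamma)x-\gamma h(x)+Kf(x)+\sigma\xi_j .
$$
On a component $I'$ of $I\cap\{|f'|>\Lambda/K\}$ we have $|F'|\ge K|f'|-3\ge K|f'|/2\ge\Lambda/2$. Since $f'$ has boundedly many monotone pieces per period,
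$$
\operatorname{Var}_{I'}\frac1{F'}\le\frac4K\int_{I'}\frac{|f''|}{f'^2}\,dx+\frac4{\Lambda^2}\operatorname{Var}_Ih'\le\frac C\Lambda .
$$
Hence $F(I')$, the density $(\rho/|F'|)\circ F^{-1}$ and the function $F^{-1}$ form a branch at time $j+1$, whose slope is at most $2/\Lambda$. This proves the claim.

The total variation of the new density, including its jumps at the endpoints, is at most
$$
\frac2\Lambda\operatorname{Var}_{I'}\rho+\frac C\Lambda\sup_{I'}\rho .
$$
Each $I'$ meets at most two period cells, and each cell meets boundedly many $I'$. The suprema of $\rho$ over all cells add up to at most $\operatorname{Var}\rho+\int\rho$. The sum $V_j$ of the variations of all branch densities therefore obeys
$$
V_{j+1}\le\frac C\Lambda(V_j+1),\qquad\text{so}\qquad V_j\le\frac C\Lambda\quad(j\ge1).
$$
The discarded strips have length $O(\Lambda/K)$ per cell, so one step discards a mass of at most $C(V_j+1)\Lambda/K$. The total discarded mass is $O(n\Lambda/K)=O(K^{-1/2}/\Lambda)$.

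Now let $G(x)=e^{iKkf(x)-i(m'-m)x}$, with mean $\bar G=b_{m'-m}(Kk)$. The error in (9) is exactly
$$
e^{-\sigma^2k^2/2}\,\big\langle[G(x_{n-1})-\bar G]\,e^{ik'x_{n-1}}\,e^{-i\gamma kx_{n-2}}\big\rangle .
$$
Let $\omega$ be the supremum of $|\int G|$ over intervals of length at most $2\pi$. Then $\omega\le2\pi$, and by (6) $\omega\le CK^{-1/2}$ if $|k|\ge1$. The function $R_0(x)=\int_0^x(G-\bar G)$ is periodic and bounded by $2\omega$. Moreover,
$$
R(x):=\int_0^x(G-\bar G)e^{ik'y}dy=R_0(x)e^{ik'x}-ik'\int_0^xR_0(y)e^{ik'y}dy .
$$
In the last integral the complete periods form a geometric sum bounded by $C\omega/|\sin\pi k'|$. Since $|k'|\le1/2$, we obtain $|R|\le C\omega$ on the whole line.

Integration by parts bounds the contribution of a branch at time $n-1$ by
$$
C\omega\operatorname{Var}(\rho e^{-i\gamma kh})\le C\omega\Big(\operatorname{Var}\rho+\frac{2|k|}\Lambda\int\rho\Big).
$$
The branches together contribute $O(\omega/\Lambda)$, and the discarded orbits contribute $O(K^{-1/2}/\Lambda)$. Averaging over $p_0$ and the noise gives (9). Note that every retained orbit has $|\partial x_n/\partial x_0|\ge(\Lambda/2)^n$. The leading current in (3) is thus carried by strongly unstable orbits.

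In regime (b), put $H=K^\beta$. Since $\sigma H\ge K^{\beta-\alpha}$, the terms of (7) with $|k'|>H$ add up to $O(K^{-\infty})$. Over a fixed number $N$ of steps only polynomially many paths remain, so we may drop such terms at every step. Starting from $|k_0|\le H$ and $|m_0|\le2H$, the remaining paths satisfy $|k_j|\le H$ and $|m_j|\le2H$.

Choose a threshold $\tau$ with $4H/(c_0K)\le\tau\le1/2$. By (6), a step with $|k_j|\ge\tau$ has $|W|\le C(K|k_j|)^{-1/2}$. Given $k_{j-1}$, the number $k_j$ runs through a translate of the integers. At most one of its values has $|k_j|<\tau$, and the others satisfy
$$
\sum_{\tau\le|k_j|\le H}C(K|k_j|)^{-1/2}\le\varepsilon_\tau:=C'\big[(K\tau)^{-1/2}+(H/K)^{1/2}\big]. \tag{10}
$$
Assume $|k_0|\ge\tau$. We *stop* a path at the first $j\ge1$ with $|k_j|<\tau$, and otherwise end it after $N$ steps. In both cases we bound the final factor $\chi$ by 1. Summing over $k_1,k_2,\dots$ with (10) bounds the total absolute contributions:
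$$
\begin{aligned}
\text{paths stopped at step }j:&\quad C(K|k_0|)^{-1/2}\,\varepsilon_\tau^{\,j-1},\\
\text{paths never stopped}:&\quad C(K|k_0|)^{-1/2}\,H\varepsilon_\tau^{\,N-1}.
\end{aligned}\tag{11}
$$
For $\tau=1/2$ we have $\varepsilon_\tau=O(\varepsilon)$. Taking $N$ large gives
$$
|\chi_n(m,k)|\le C(K|k|)^{-1/2}\qquad\text{for }\tfrac12\le|k|\le H,\ |m|\le2H .
$$
All terms of (7) omitted in (9) have $|k'|\ge1/2$, so their factors $|\chi_{n-1}|$ add up to $O(\varepsilon)$. Their weights are at most 1, and at most $CK^{-1/2}$ if $|k|\ge1$. This proves (9) in regime (b).

Statement (i) now follows by iteration. If $|k|\le1/2$, the integer nearest to $-\gamma k$ is zero. Apply (9) $\nu=O(\ln K)$ times, with $\gamma_*^\nu\le K^{-2}$. The remaining factor is $\chi_{n-\nu}(0,\gamma^\nu k)=1+O(1/K)$, because $\langle|p|\rangle\le CK$. Since $b_0(z)=1+O(|z|)$, extending the product to infinity also costs $O(1/K)$. For bounded $m$ and $|k|\le1/2$ we obtain
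$$
\chi_n(m,k)=e^{-\sigma^2k^2/2}\,b_{-m}(Kk)\prod_{j\ge1}e^{-\sigma^2\gamma^{2j}k^2/2}\,b_0(K\gamma^jk)+O(\varepsilon\ln K). \tag{12}
$$
One application of (9) at $(m,m)$, whose weight is $O(K^{-1/2})$, followed by (12), yields
$$
\chi_n(m,m)=\mathcal A[mX+l_m]+O(K^{-1/2}\varepsilon\ln K).
$$
Equation (8) then gives (3), with $\beta$ taken close to $\alpha$ in regime (b).

For statement (ii), choose $\beta>\alpha$ with $\beta d\bar d<1$, and fix a large $N>d$. We use Liouville's inequality [15]. If an integer polynomial $Q$ has degree at most $N$ and coefficients bounded by $2H$, then either $Q(\gamma_0)=0$ or
$$
|Q(\gamma_0)|\ge cH^{1-d},
$$
where $0<c\le1$ depends only on $\gamma_0$ and $N$. (The resultant of $P$ and $Q$ is a nonzero integer, and $Q$ is $O(H)$ at the other $d-1$ roots of $P$.) On the other hand,
$$
|Q(\gamma)-Q(\gamma_0)|\le CH/K=o(H^{1-d}).
$$
Take $\tau=cH^{1-d}/2$. A path then stops exactly at the first $j$ for which $Q_j(\gamma_0)=0$, and $\varepsilon_\tau\le C(H^{\bar d}/K)^{1/2}$.

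By Gauss's lemma, $Q_j(\gamma_0)=0$ means that $P$ divides $Q_j$ over the integers. If $a_0$ does not divide $m_0$, no path stops. Then (11), with $N$ arbitrary, gives $\chi_n(m_0,m_0)=O(K^{-\infty})$. This settles the nonresonant case.

If $m_0=ra_0$, no path stops before step $d$, and exactly one stops at step $d$, namely $Q_d=rP$. Its first $d$ weights are each $O(K^{-1/2})$, and its final factor is given by (12). It therefore contributes
$$
\mathcal A[rP]+O(K^{-d/2}\varepsilon\ln K).
$$
By (11), all other paths contribute at most
$$
CK^{-1/2}\varepsilon_\tau^{\,d}\le CK^{-d/2}\,(H^{d\bar d}/K)^{1/2}.
$$
Taking $\beta$ close to $\alpha$ and using (8) proves (4).

For statement (iii), the noise is fixed, so every $\beta\in(0,1)$ is allowed. Given $N$, take $c$ and $w$ from (5), and put $\beta=1/(2w+2)$ and $\tau=\min\{1/2,\,c(2H)^{-w}\}$. Each $k_j$ is then either zero or at least $\tau$ in modulus, and $\varepsilon_\tau\le CK^{-1/4}$.

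We expand (7) for $N$ steps without stopping. If $k_{j-1}\ne0$ and $k_j=0$, then $m_j=-\gamma k_{j-1}\ne0$. Since $b_l(0)=\delta_{l0}$, a nonzero weight requires $m_{j+1}=m_j$, and so $k_{j+1}=m_j\neq0$. Thus at least half of $k_0,\dots,k_{N-1}$ are nonzero. For each of the at most $2^N$ patterns of zeros, every nonzero $k_j$ gives a factor $O(K^{-1/4})$ by (10), and the last variable $k_N$ takes at most $2H+1$ values. Hence
$$
|\chi_n(m,m)|\le C_NK^{1-N/8}.
$$
Since $N$ is arbitrary, (iii) follows.

We next determine the shape of the ridges and show that they do not cancel. For fixed $l$, stationary phase [16] gives a sum over the critical points $y$ of $f$,
$$
b_l(z)=\sum_y\frac{e^{i[zf(y)-ly+\frac\pi4\operatorname{sgn}(zf''(y))]}}{\sqrt{2\pi|zf''(y)|}}+O(|z|^{-3/2}). \tag{13}
$$
Let $P_j=a_0X^j+\dots+a_j$ and $\kappa_j=P_j(\gamma_0)$. The numbers $\kappa_0,\dots,\kappa_{d-1}$ are linearly independent over the rationals. For fixed $\sigma$, inserting (13) in (4) yields $J_n=K^{1-d/2}[\Psi(K,s)+o(1)]$, where
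$$
\Psi=\sum_{r\ne0}\frac{\hat f_{ra_0}\,\varphi_r(s)}{1-\gamma_0}\prod_{j=0}^{d-1}\sum_{y_j}\frac{e^{-\sigma^2r^2\kappa_j^2/2}\,e^{i\theta_j}}{\sqrt{2\pi|r\kappa_jf''(y_j)|}}. \tag{14}
$$
The phases and the transverse profile are
$$
\theta_j=r[K\kappa_j+sP_j'(\gamma_0)]f(y_j)-r(a_{j+1}-a_j)y_j+\tfrac\pi4\operatorname{sgn}[r\kappa_jf''(y_j)],
$$
$$
\varphi_r(s)=b_{-ra_d}(t)\prod_{j\ge1}b_0(\gamma_0^jt),\qquad t=rsP'(\gamma_0).
$$
For $d=1$, Eq. (3) gives the same result in regime (a), including $\sigma=0$.

A symmetric force produces no current, so some asymmetry is needed. Assume that $f_{\max}\ne-f_{\min}$ and that, for $v=f_{\max}$ and for $v=f_{\min}$,
$$
\sum_{y:\,f(y)=v}|f''(y)|^{-1/2}e^{-ily}\ne0\qquad\text{for all integers }l. \tag{15}
$$
Condition (15) is automatic when each global extremum is attained only once, so both assumptions hold generically. *Under these assumptions, for every resonant $\gamma_0$ and all $s$ outside a discrete set, $|J_n|$ exceeds a positive multiple of $K^{1-d/2}$ on a set of $K$ of positive density.*

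To see this, note that $\Psi$ is a finite trigonometric sum in $K$, with frequencies $r\sum_j\kappa_jf(y_j)$. For given $r$, the largest frequency is obtained by placing $y_j$ at a global maximum when $r\kappa_j>0$, and at a global minimum otherwise. It equals $|r|u_\pm$ according to the sign of $r$, where $u_\pm>0$ and
$$
u_+-u_-=(f_{\max}+f_{\min})\sum_{j<d}\kappa_j\ne0 .
$$
The largest frequency of $\Psi$ therefore comes from a single $r$. By (15), its coefficient is $\varphi_r(s)$ times a nonzero number. The function $\varphi_r$ is entire. It is not identically zero, because the infinite product equals 1 at $t=0$, and no $b_l$ vanishes identically, by (13) and (15). Outside the discrete zero set of $\varphi_r$, the function $\Psi(\cdot,s)$ is thus nonzero and almost periodic, which proves the claim.

The fractional parts of $\sqrt2,2\sqrt2,3\sqrt2,\dots$ are dense roots of monic quadratics, so they are resonant for every force. At fixed temperature, *every interval of $\gamma$ therefore contains ridges whose current does not decay with $K$*, although by (iii) the current decays at almost every point of the interval.

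Consider now the force $f_*$ of Ref. [5]. Its critical points and values are:

| $y$ | $\pi/2$ | $3\pi/2$ | $\pi/6$ and $5\pi/6$ |
|---|---|---|---|
| $f_*(y)$ | $1/2$ | $-3/2$ | $3/4$ |
| $f_*''(y)$ | $1$ | $3$ | $-3/2$ |

The minimum is unique. At the maximum, the sum in (15) is proportional to $\cos(l\pi/3)$, which never vanishes. The critical values are nonzero rationals, so no frequency of $\Psi$ is zero. Thus $\Psi$ has zero mean in $K$, and the current reverses infinitely often along every ridge.

The resonant values are those with $|a_0|\le2$. The principal ridges lie at $\gamma=0$ and $\gamma=1/2$. The golden mean $(\sqrt5-1)/2$ is one of the ridges with a current of order one. Near $\gamma=1/2$, with $t=K(2\gamma-1)$ bounded, we obtain in both regimes
$$
J_n=\sqrt{\frac K{4\pi}}\;e^{-2\sigma^2}\operatorname{Re}\Big[S(K)\,b_1(t)\prod_{j\ge1}b_0(2^{-j}t)\Big]+o(K^{1/2}), \tag{16}
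$$
$$
S(K)=i\Big[-e^{i(K+\pi/4)}+\tfrac1{\sqrt3}\,e^{i(\pi/4-3K)}+\sqrt{\tfrac83}\,e^{i(3K/2-\pi/4)}\Big].
$$
Since $b_1(t)=t/2+O(t^2)$, the current also reverses across the ridge whenever $\operatorname{Re}S(K)\neq0$. Setting $\sigma=0$ gives a formula for the deterministic map of Ref. [5] itself.

Finally we compare the ridges with the ISSs. The period-one structures $B_L$ of Refs. [4,5] exist for every force considered here. Near a global maximum of $f$, choose $x_*(K)$ with $Kf'(x_*)=-(1+\gamma)$. Since $Kf(x_*)=Kf_{\max}+O(1/K)$ is continuous in $K$, the equation $Kf(x_*)=2\pi L(1-\gamma)$ has a solution $K$ for every large integer $L$. There the deviation $u_n=x_n-x_*-2\pi Ln$ obeys
$$
u_{n+1}=-\gamma u_{n-1}+O(Ku_n^2)+\sigma\xi_n .
$$
For a small fixed $\varrho$, the bound $|u|\le\varrho/K$ persists as long as $\sigma|\xi_n|\le(1-\gamma_*)\varrho/(2K)$.

Suppose $\sigma=K^{-\alpha}$ with $\alpha>1$. An ensemble started on this orbit stays near it until $n=\lceil(\ln K)^2\rceil$ with probability $1-O(K^{-\infty})$. It then has $J_n=2\pi L+o(1)$, which is of order $K$, so the exponent 1 in regime (b) cannot be increased. For $\alpha<1$, in contrast, Eq. (3) bounds the current by $CK^{1/2}$ throughout $0\le\gamma\le\gamma_*$. No ISS of any period then retains a current of order $K$, and the largest currents lie on the principal ridges.

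In conclusion, the chaotic domain of the kicked ratchet contains its own universal transport structures. Their positions depend only on which harmonics the force contains, their heights are set by the algebraic degree of the dissipation, and their profiles are given by Eq. (14). These results are asymptotic in $K$, so they give no error bound in the range $K\le14$ charted in Ref. [5], and they exclude the limit $\gamma\to1$. Without noise, we have established only the principal ridges, and only for $n\le K^{1/2-\delta}$. Their fate at infinite time, when small sinks may capture the ensemble, remains open. Equation (16) offers a prediction with no adjustable parameter for simulations and for kicked-atom experiments near $\gamma=1/2$.

---

[1] P. Reimann, Phys. Rep. **361**, 57 (2002).

[2] F. Jülicher, A. Ajdari, and J. Prost, Rev. Mod. Phys. **69**, 1269 (1997).

[3] G. G. Carlo, G. Benenti, G. Casati, and D. L. Shepelyansky, Phys. Rev. Lett. **94**, 164101 (2005).

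[4] L. Wang, G. Benenti, G. Casati, and B. Li, Phys. Rev. Lett. **99**, 244101 (2007).

[5] A. Celestino, C. Manchein, H. A. Albuquerque, and M. W. Beims, Phys. Rev. Lett. **106**, 234101 (2011).

[6] A. Celestino, C. Manchein, H. A. Albuquerque, and M. W. Beims, arXiv:1111.1420.

[7] C. Manchein, A. Celestino, and M. W. Beims, Phys. Rev. Lett. **110**, 114102 (2013).

[8] M. W. Beims, M. Schlesinger, C. Manchein, A. Celestino, A. Pernice, and W. T. Strunz, arXiv:1505.03577; G. G. Carlo, L. Ermann, A. M. F. Rivas, and M. E. Spina, arXiv:1602.03907.

[9] S. Gonchenko, D. Li, and D. Turaev, arXiv:2212.03964.

[10] A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980); A. B. Rechester, M. N. Rosenbluth, and R. B. White, Phys. Rev. A **23**, 2664 (1981).

[11] R. V. Jensen and C. R. Oberman, Phys. Rev. Lett. **46**, 1547 (1981).

[12] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).

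[13] A. Blumenthal, arXiv:1710.09058; A. Blumenthal, J. De Simoi, and K. Zhang, arXiv:1806.06398.

[14] A. Blumenthal, J. Xue, and L.-S. Young, Ann. of Math. **185**, 285 (2017).

[15] Y. Bugeaud, *Approximation by Algebraic Numbers* (Cambridge University Press, 2004), Chaps. 3 and 4 and Appendix A. The numbers that fail (5) are Mahler's $U$-numbers, which form a set of measure zero.

[16] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII. Van der Corput's lemma states that $|\int_I e^{i\phi}|\le C\lambda^{-1/2}$ if $|\phi''|\ge\lambda$ on $I$, and that $|\int_I e^{i\phi}|\le C\lambda^{-1}$ if $\phi'$ is monotone with $|\phi'|\ge\lambda$ on $I$.
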